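\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bw}{\textstyle\bigwedge\nolimits}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ab}{ab}

\begin{document}
\title{Vanishing resonance with almost linear Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the commutative graded algebras with prescribed Betti numbers, those whose resonance varieties vanish up to degree $k$ form a Zariski open set. For $k=1$, this set is known to be non-empty precisely when $b_2\ge 2b_1-3$. We consider arbitrary $k$, and show that vanishing resonance up to any fixed degree can be achieved in total dimension $b_1^{1+o(1)}$. For $k=2$, we determine the admissible Betti numbers up to an additive error which is linear in $b_1$. As an application, we construct finite complexes with fundamental group $\Z^n$ and total Betti number $n^{2+o(1)}$ whose resonance vanishes, and whose Alexander invariants are finitely generated abelian groups, up to degree $k$. Both exponents are best possible.
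\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
Dwyer and Fried \cite{DF} showed that the supports of the Alexander invariants of a finite complex decide which of its free abelian covers have finite Betti numbers. Papadima and Suciu \cite{PS-mrl} found an infinitesimal version of this test, whose only input is the cohomology ring: if the resonance varieties vanish up to degree $k$, then the completed Alexander invariants are finite-dimensional up to degree $k$. How large must a cohomology ring be in order to pass this test?

In degree one, the answer is known. By \cite{PS-crelle}, an algebra with $b_1=n$ and trivial first resonance variety has $b_2\ge 2n-3$, and equality can occur. The borderline examples are at the heart of the proof of the generic Green conjecture in \cite{AFPRW1}, and of the optimal bounds for Chen ranks in \cite{AFPRW2}.

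In higher degrees, the question has mostly been approached from below, in the setting of irregular K\"ahler manifolds. Catanese \cite{Ca}, Lazarsfeld and Popa \cite{LP}, and Lombardi \cite{Lo} obtained inequalities of Castelnuovo--de Franchis type for the Hodge numbers; their explicit lower bounds grow linearly with the irregularity. The standard examples, on the other hand, come from tori and from ample complete intersections in abelian varieties. These algebras contain the $k$-th exterior power of their degree one part, so their dimension is at least $\binom{n}{k}$.

We close the gap between the exponents $1$ and $k$, by showing that the correct exponent is $1$, for every $k$.

\subsection{Resonance varieties}
Let $A$ be a commutative graded algebra (a cga) over $\C$. All our cgas have $A^0$ equal to the ground field, and finite Betti numbers $b_j=\dim A^j$. Multiplication by an element $a\in A^1$ turns $A$ into a cochain complex, and the resonance varieties of $A$ are
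\[
\RR^i_d(A)=\{a\in A^1 \mid \dim H^i(A,a)\ge d\}.
\]
We call $A$ {\em $k$-nonresonant}\/ if $\RR^i_1(A)\subseteq\{0\}$ for all $i\le k$. For an algebra defined over $\Q$, this term refers to its complexification.

Now fix a finite-dimensional graded vector space $B$ with $B^0=\C$, and write $b_j=\dim B^j$. The cga structures on $B$ form an affine variety $P_B$. By \cite[Theorem 3.3]{PS-mrl}, the $k$-nonresonant ones form a Zariski open subset, which we denote by $U_B^{\le k}$. The question above asks when this subset is non-empty.

\subsection{Nonresonant algebras of small dimension}
For $n\ge 2$ and $k\ge 1$, set
\begin{equation}
\label{eq:mu}
\mu(n,k)=2^{\,7k^2+4k\sqrt{\log_2 n}}.
\end{equation}
For fixed $k$, this function grows more slowly than any positive power of $n$. Our main result, proved in \S\ref{sect:sym}, reads as follows.

\begin{theorem}
\label{thm:main}
Let $n\ge 2$ and $k\ge 1$, and write $\mu=\mu(n,k)$.
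\begin{enumerate}
\item \label{m1}
There is a $k$-nonresonant cga over $\Q$ with $b_1=n$, with $b_j\le \mu n$ for $j\le k+1$, and with $b_j=0$ for $j>k+1$.
\item \label{m2}
If $B$ satisfies $b_1=n$ and $b_{j+1}\ge \mu b_j$ for $1\le j\le k$, then $U_B^{\le k}$ is non-empty, and contains an algebra defined over $\Q$.
\end{enumerate}
\end{theorem}

Together with the lower bound from Proposition \ref{prop:lower}, this gives the following.

\begin{corollary}
\label{cor:exponent}
Let $\beta_k(n)$ be the least dimension of a $k$-nonresonant cga with $b_1=n$. For $n>k\ge 1$,
\[
2^k(n-k+1)\le \beta_k(n)\le (k+2)\,\mu(n,k)\, n .
\]
In particular, $\beta_k(n)=n^{1+o(1)}$ whenever $k=o(\sqrt{\log n})$.
\end{corollary}

If $M$ is a compact K\"ahler manifold of dimension $k+1$ without irregular fibrations, then $H^*(M,\OO_M)$ is $k$-nonresonant; this is the starting point of \cite{LP}. By the corollary, no argument using only this property can prove an inequality of the form $h^{0,j}\ge q^{1+\varepsilon}$ for large irregularity $q$, however large the fixed dimension may be.

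A second construction, given in \S\ref{sect:abelian}, removes the factor $\mu$ when $k=2$. For larger $k$ it does so at the cost of a bounded amount of cohomology in odd degrees.

\begin{theorem}
\label{thm:linear}
Let $n\ge 2$.
\begin{enumerate}
\item \label{l1}
For each $k\ge 1$, there is a cga $A$ with $b_1=n$ and $\dim A\le C_kn$, where $C_k$ depends only on $k$, such that the following hold for all $i\le k$. We have $\RR^i_d(A)\subseteq\{0\}$ for $d>2^k$, and $\RR^i_1(A)\subseteq\{0\}$ if $i$ is even or $i=1$.
\item \label{l2}
Suppose $B$ has $b_1=n$. If $b_2\ge 8n$ and $b_3\ge b_2+2n+6$, then $U_B^{\le 2}\ne\emptyset$. Conversely, if $U_B^{\le 2}\ne \emptyset$, then $b_2\ge 2n-3$ and $b_3\ge b_2-n+1$.
\end{enumerate}
\end{theorem}

\subsection{Alexander invariants}
In \S\ref{sect:spaces}, we pass from algebras to spaces. As usual, $X^{\ab}$ denotes the universal abelian cover of $X$.

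\begin{theorem}
\label{thm:spaces}
For all $n\ge 2$ and $k\ge 1$, there is a connected, finite CW-complex $X$ with $\pi_1(X)=\Z^n$ such that:
\begin{enumerate}
\item the algebra $H^*(X,\Q)$ is $k$-nonresonant;
\item $H_i(X^{\ab},\Z)$ is a finitely generated abelian group, for each $i\le k$;
\item the total Betti number of $X$ is at most $(k+4)^2\mu(n,k+2)^2\, n^2$.
\end{enumerate}
\end{theorem}

Every space with fundamental group $\Z^n$ has $b_2\ge\binom{n}{2}$, so the exponent $2$ is optimal here.

\subsection{Method and scope}
Our algebras consist of invariant sections of the exterior powers of a vector bundle. In degree one, the use of the map $\bw^2H^0(E)\to H^0(\bw^2E)$ as a source of vanishing resonance is due to Aprodu, Farkas, Raicu, and Weyman \cite{AFRW}, who treat in particular Lazarsfeld--Mukai bundles on $K3$ surfaces. To reach degree $k$, we need a bundle with many sections, {\em every one}\/ of which vanishes only in codimension greater than $k$. The new ingredient is the construction of such bundles, in Lemmas \ref{lem:zeros} and \ref{lem:ab zeros}.

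Two questions are left open. We do not know whether $\beta_k(n)=O(n)$ for fixed $k\ge 3$. Nor do we know whether the algebras from Theorem \ref{thm:main} are cohomology rings of spaces, or whether the exponent in Theorem \ref{thm:spaces} can be lowered for $k\ge 2$ by allowing non-abelian fundamental groups.

\section{Nonresonant algebras and modules}
\label{sect:lower}

In this section, we record two ways of modifying a nonresonant algebra, and then derive the lower bounds against which our constructions are to be measured.

\subsection{Truncations and trivial extensions}
\label{subsec:trivial}

\begin{definition}
A graded module $P$ over a cga $A$ is {\em $k$-nonresonant}\/ if $H^i(P,a)=0$, for all $i\le k$ and all non-zero $a\in A^1$.
\end{definition}

The groups $H^i(A,a)$ with $i\le k$ involve only the terms of degree at most $k+1$. Hence, we may discard the terms of higher degree. We may also adjoin basis elements in degrees $k+1$ and above, annihilated by all elements of positive degree. Neither operation changes those groups.

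Next, let $P$ be a graded $A$-module concentrated in degrees at least $2$. The {\em trivial extension}\/ $A\ltimes P$ is the cga $A\oplus P$, in which $P\cdot P=0$. Its degree one part is $A^1$, and
\[
H^i(A\ltimes P,a)=H^i(A,a)\oplus H^i(P,a).
\]
Thus, $A\ltimes P$ is $k$-nonresonant if both $A$ and $P$ are. Note also that shifting a module to higher degrees preserves $k$-nonresonance.

\subsection{Lower bounds}

\begin{lemma}
\label{lem:quotient}
Suppose $A$ is $k$-nonresonant, with $k\ge 1$, and let $0\ne v\in A^1$. Then $\bar A=A/vA$ is $(k-1)$-nonresonant, and multiplication by $v$ embeds $\bar A^i$ into $A^{i+1}$, for all $i\le k$.
\end{lemma}

\begin{proof}
The second claim says that $H^i(A,v)=0$. For the first, let $a\in A^1$ be independent of $v$, and let $i\le k-1$. If $x\in A^i$ represents a cocycle of $(\bar A,a)$, then $ax=vy$, for some $y\in A^i$ which is unique modulo $vA$. We have $vay=-a^2x=0$, whence $ay\in vA$. If $x=aw+vw'$, we may take $y=-aw'$. Therefore, $[x]\mapsto [y]$ is a well-defined endomorphism of $H^i(\bar A,a)$.

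Suppose this vector space is non-zero, and let $[x]$ be an eigenvector. Then $y=\lambda x+aw+vw'$, for some $\lambda\in\C$ and $w,w'\in A^{i-1}$. It follows that $(a-\lambda v)(x+vw)=0$. Since $a-\lambda v\neq 0$, we get $x+vw\in (a-\lambda v)A$. Hence $[x]=0$, a contradiction.
\end{proof}

The next bounds are of a well-known kind. The first comes from the argument of Catanese \cite{Ca}, see also \cite[Remark 3.3]{LP}. The second is akin to the Herzog--K\"uhl bounds for linear resolutions, which were applied to resonance in \cite{Bu}.

\begin{prop}
\label{prop:lower}
Let $A$ be a $k$-nonresonant cga with $b_1=n>k$. Then:
\begin{enumerate}
\item $b_j\ge j(n-j)+1$, for $1\le j\le k+1$.
\item $\dim A^{\le k+1}\ge 2^k(n-k+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:quotient} and induction, a product of $j\le k+1$ linearly independent elements of $A^1$ is non-zero. Thus, the projectivized kernel of $\bw^jA^1\to A^j$ is disjoint from the Grassmannian of $j$-planes, which has dimension $j(n-j)$. This proves (1).

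The lemma also gives $\dim A^{\le k+1}\ge 2\dim \bar A^{\le k}$. Assertion (2) follows by induction, the case $k=0$ being obvious.
\end{proof}

\section{The algebra of sections of a vector bundle}
\label{sect:bundles}

We now give a geometric criterion for nonresonance, which underlies both of our constructions.

Let $Z$ be a smooth, connected, complex projective variety, acted upon by a finite group $G$. Given $G$-equivariant vector bundles $E$ and $F$ on $Z$, put
\begin{equation}
\label{eq:AP}
A(E)=\bigoplus_{j\ge 0} H^0(Z,{\bw^j}E)^G,\qquad
P(E,F)=\bigoplus_{j\ge 0} H^0(Z,{\bw^j}E\otimes F)^G.
\end{equation}
Under the wedge product, $A(E)$ is a cga, and $P(E,F)$ is a graded module over it.

\begin{prop}
\label{prop:criterion}
Suppose that the zero locus of each non-zero section in $H^0(Z,E)^G$ is empty or has codimension at least $k+1$. Suppose also that $H^q(Z,\bw^jE\otimes F)=0$, for all $q\ge 1$ and $j\ge 1$. Then, for each non-zero $a\in A(E)^1$ and each $i\le k$,
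\[
H^i(P(E,F),a)\cong
\begin{cases}
0 & \text{if $i\le 1$},\\
H^{i-1}(Z,F)^G & \text{if $i\ge 2$}.
\end{cases}
\]
\end{prop}

\begin{proof}
Consider the Koszul complex $K=(\bw^{\bullet}E\otimes F,\ a\wedge)$. It is exact at the points where $a$ does not vanish. At any other point, the components of $a$ generate an ideal of height at least $k+1$ in a regular local ring, hence an ideal of depth at least $k+1$. Koszul cohomology vanishes in degrees less than the depth, see \cite[Theorem 17.4]{Ei}. Thus, the cohomology sheaves of $K$ vanish in degrees at most $k$, and so do its hypercohomology groups.

Since $a$ is invariant and taking $G$-invariants is exact, there is a spectral sequence
\[
{}'\!E_1^{j,q}=H^q(Z,{\bw^j}E\otimes F)^G\ \Rightarrow\ \mathbb{H}^{j+q}(Z,K)^G .
\]
By assumption, it is concentrated in the row $q=0$ and the column $j=0$. The row is the complex $(P(E,F),a)$. The only differentials which can be non-zero after the first page are
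\[
d_i\colon H^{i-1}(Z,F)^G\longrightarrow H^i(P(E,F),a),\qquad i\ge 2 .
\]
The abutment vanishes in degrees at most $k$, and the claim follows.
\end{proof}

\section{Symmetric polynomials}
\label{sect:sym}

In this section, we prove Theorem \ref{thm:main}. The degree one elements of our algebras are symmetric polynomials in at most $t$ variables, and their products are computed on a variety of dimension $t+k$. When $t$ is much larger than $k$, the extra $k$ dimensions cost very little.

\subsection{The bundles}
Fix $n\ge 2$ and $k\ge 1$. Set
\[
t=\big\lceil \sqrt{\log_2 n}\,\big\rceil,\qquad z=t+k,\qquad Z=(\PP^1)^z,
\]
and let the symmetric group $G=S_z$ act on $Z$ by permuting the factors. For a subset $T\subseteq\{1,\dots,z\}$ and an integer $e\ge 0$, let $L_T^e$ be the tensor product of the pull-backs of $\OO(e)$ from the factors indexed by $T$. For $1\le s\le t$, consider the equivariant bundle
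\[
E(s,e)=\bigoplus_{|T|=s}L_T^e .
\]
An invariant section of this bundle is determined by its component at $T=\{1,\dots,s\}$. That component is an arbitrary symmetric polynomial $f(x_1,\dots,x_s)$, of degree at most $e$ in each variable; the other components are the polynomials $f(x_T)$. Hence,
\begin{equation}
\label{eq:h0}
\dim H^0(Z,E(s,e))^G=\binom{e+s}{s}.
\end{equation}

\begin{lemma}
\label{lem:zeros}
The zero locus of a non-zero invariant section of $E(s,e)$ has dimension at most $s-1$. In particular, it is empty or has codimension at least $k+1$.
\end{lemma}

\begin{proof}
Let $W\subseteq Z$ be an irreducible subvariety of dimension at least $s$. The function field of $W$ is generated by those coordinates $x_i$ which are non-constant on $W$. Thus, some $s$ of them are algebraically independent. In other words, there is a set $T$ of size $s$ for which the projection $W\to(\PP^1)^T$ is onto. The $T$-component of our section is the pull-back of a non-zero section on $(\PP^1)^T$, so it does not vanish identically on $W$. The last claim holds because $z-s+1\ge k+1$.
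\end{proof}

To obtain spaces of sections of arbitrary dimension, we take direct sums. Each integer $m\ge 0$ has a Macaulay expansion
\[
m=\sum_{s=1}^t\binom{e_s+s}{s},\qquad e_t\ge \dots\ge e_1\ge -1,
\]
in which the terms with $e_s=-1$ are zero; see \cite[Lemma 4.2.6]{BH}. Define
\[
E_m=\bigoplus_{s:\ e_s\ge 0}E(s,e_s).
\]
By \eqref{eq:h0}, the space $H^0(Z,E_m)^G$ has dimension $m$.

\begin{lemma}
\label{lem:nonres}
The algebra $A(E_n)$ and the modules $P(E_n,E_m)$ are defined over $\Q$, and are $k$-nonresonant.
\end{lemma}

\begin{proof}
The variety, the bundles, and the group action are all defined over $\Q$. A non-zero invariant section of $E_n$ has a non-zero component in some summand $E(s,e_s)$, to which Lemma \ref{lem:zeros} applies. Let $F$ be either $\OO_Z$ or $E_m$. For each $j\ge 0$, the bundle $\bw^jE_n\otimes F$ is a sum of line bundles of non-negative multidegree, and so has no higher cohomology. Now apply Proposition \ref{prop:criterion}.
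\end{proof}

\subsection{Counting sections}
Put $\nu=\mu(n,k)/2k$.

\begin{lemma}
\label{lem:count}
If $1\le j\le k+1$ and $0\le m_1,\dots,m_j\le n$, then
\[
\dim H^0(Z,E_{m_1}\otimes\dots\otimes E_{m_j})^G\le \nu n .
\]
\end{lemma}

\begin{proof}
Let $e\ge 0$ be the largest integer with $\binom{e+t}{t}\le n$. Then
\begin{equation}
\label{eq:e}
\Big(1+\frac et\Big)^t\le \prod_{i=1}^t\Big(1+\frac ei\Big)=\binom{e+t}{t}\le n .
\end{equation}
In the expansion of an integer $m\le n$, all the $e_s$ are at most $e$. Multiplying by powers of a fixed non-zero section of $\OO(1)$, we obtain an equivariant embedding of the sheaf $E_m$ into
\[
\bigoplus_{T}L_T^e=(\OO\oplus\OO(e))^{\boxtimes z}.
\]
Consequently, the space we wish to bound embeds into $(U^{\otimes z})^G\cong\Sym^zU$, where $U=H^0(\PP^1,(\OO\oplus \OO(e))^{\otimes j})$.

The dimension $u$ of $U$ is at most $2^j(je+1)$. Since $j\le k+1\le 2^k$, we have $u+i-1\le 2^{2k+1}(e+i)$, for all $i\ge 1$. Using \eqref{eq:e}, we find that
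\begin{align*}
\dim \Sym^zU=\prod_{i=1}^z\frac{u+i-1}{i}
&\le 2^{(2k+1)z}\binom{e+t}{t}\prod_{i=t+1}^{t+k}\Big(1+\frac ei\Big)\\
&\le 2^{(2k+1)z}\,n^{1+k/t}.
\end{align*}
Write $\lambda=\sqrt{\log_2n}$. Then $z\le \lambda+k+1$ and $n^{k/t}\le 2^{k\lambda}$, so the last quantity is at most
\[
2^{(2k+1)(k+1)+(3k+1)\lambda}\,n .
\]
This is at most $\nu n$, because $2k\le 2^k$, $(2k+1)(k+1)+k\le 7k^2$, and $3k+1\le 4k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $A=A(E_n)$. This algebra has $\dim A^1=n$, and is $k$-nonresonant by Lemma \ref{lem:nonres}. Since $\bw^jE_n$ is an equivariant direct summand of $E_n^{\otimes j}$, Lemma \ref{lem:count} gives $\dim A^j\le \nu n$, for $j\le k+1$. Truncating $A$ above degree $k+1$ proves part \eqref{m1}.

Likewise, for $0\le m\le n$, the $k$-nonresonant module $P(E_n,E_m)$ has dimension $m$ in degree $0$, and dimension at most $\nu n$ in each degree $j\le k$. Given $p\ge 0$, a suitable direct sum of $\lceil p/n\rceil$ such modules is a $k$-nonresonant $A$-module $Q_p$ with
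\[
\dim Q_p^0=p\qquad\text{and}\qquad \dim Q_p^j\le \nu(p+n)\quad\text{for $j\le k$}.
\]

Now let $B$ be as in part \eqref{m2}. Define $p_2,\dots,p_{k+1}$ recursively, by
\[
p_j=b_j-\dim A^j-\sum_{i=2}^{j-1}\dim Q_{p_i}^{\,j-i}.
\]
We claim that $0\le p_j\le b_j$. Assume this holds for all indices $i<j$. Since $n=b_1\le b_2\le\dots\le b_{j-1}$, the total amount subtracted from $b_j$ is at most
\[
\nu b_{j-1}+(j-2)\cdot 2\nu b_{j-1}\le 2k\nu\, b_{j-1}=\mu b_{j-1}\le b_j,
\]
which proves the claim.

Let $P$ be the direct sum of the modules $Q_{p_i}$, with $Q_{p_i}$ shifted so as to begin in degree $i$. By \S\ref{subsec:trivial}, the algebra $A\ltimes P$ is $k$-nonresonant, and by construction it has dimension $b_j$ in each degree $j\le k+1$. Truncating it above degree $k+1$ and adjoining $B^{>k+1}$ gives the required point of $U_B^{\le k}$. \qed

\section{Abelian varieties}
\label{sect:abelian}

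We now turn to Theorem \ref{thm:linear}. To obtain a linear bound, we keep the dimension of $Z$ and the rank of $E$ fixed, and let the degree of a polarization grow. The zero loci are controlled by the scarcity of subvarieties on a very general abelian variety.

\subsection{The bundles}
Fix $n\ge 2$ and $k\ge 1$, and set
\[
z=k+1,\qquad N=2n-1,\qquad \ell=k!+1 .
\]
Let $(Z,\theta)$ be a very general polarized abelian variety of dimension $z$ and type $(1,\dots,1,N)$. We need two standard facts.

First, by a theorem of Mattuck, every rational Hodge class of degree $2c$ on $Z$ is a multiple of $\theta^c$; see \cite[Theorem 17.4.1]{BL}. Second, let $L$ be a symmetric line bundle with $c_1(L)=\theta$, and lift $-1_Z$ to an involution of $L$. Since $N$ is odd, the two eigenspaces in $H^0(Z,L)$ have dimensions $(N\pm 1)/2$; see \cite[\S4.6]{BL}. We choose the sign of the lift so that the invariant subspace $H^0(Z,L)^+$ has dimension $n$.

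Pick a basis $x_1,y_1,\dots,x_z,y_z$ of $H^1(Z,\Z)$ such that
\[
\theta=x_1y_1+\dots+x_{z-1}y_{z-1}+Nx_zy_z .
\]
Let $\gamma\in H_1(Z,\Z)$ be the element of the dual basis which corresponds to $x_1$, and let $C$ be the cyclic subgroup of $Z$ generated by the point $\gamma/\ell$. If $\pi\colon Z\to Z/C$ is the quotient map, then
\begin{equation}
\label{eq:lattice}
\pi^*H^*(Z/C,\Z)=\bw^{*}\langle \ell x_1,y_1,x_2,y_2,\dots,x_z,y_z\rangle .
\end{equation}

The group $G=C\rtimes\{\pm1\}$ acts on $Z$. Inducing $L$ from $\{\pm 1\}$ to $G$, we obtain a $G$-equivariant bundle of rank $\ell$,
\[
E=\bigoplus_{g\in C}t_g^*L,\qquad\text{with}\quad H^0(Z,E)^G\cong H^0(Z,L)^+ .
\]
Here $t_g$ denotes translation by $g$. This bundle is the pull-back of $\pi_*L$, which is semi-homogeneous in the sense of Mukai \cite{Mu}.

\begin{lemma}
\label{lem:ab zeros}
A non-zero invariant section of $E$ has only finitely many zeros.
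\end{lemma}

\begin{proof}
The zero locus has the form $Y=\bigcap_{g\in C}(D+g)$, for some divisor $D\in|L|$.

For a closed subset $Y'\subseteq Z$, let $\delta(Y')$ be the sum of the degrees $W\cdot\theta^{\dim W}$ of its irreducible components $W$. Intersecting with a translate $D'$ of $D$ does not increase $\delta$. Indeed, if $W$ has positive dimension and is not contained in $D'$, then $W\cdot D'$ is an effective cycle of the same degree as $W$, with support $W\cap D'$. It follows that $\delta(Y)\le\delta(Z)=\theta^z$.

Suppose $Y$ has a component of codimension $c$, with $1\le c\le k$, and let $W$ be the sum of all its components of that codimension. Then $[W]=\lambda\,\theta^c/c!$, for some rational number $\lambda>0$. The inequality $\delta(Y)\le\theta^z$ gives $\lambda\le c!$.

On the other hand, $W$ is $C$-invariant and $\pi$ is \'etale, so $W$ is the pull-back of a cycle on $Z/C$. Since $c<z$, the coefficient of $x_1y_1\cdots x_cy_c$ in $[W]$ equals $\lambda$. By \eqref{eq:lattice}, this coefficient is an integer divisible by $\ell$. Hence $\ell\le\lambda\le k!$, a contradiction.
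\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
Let $A=A(E)$, so that $\dim A^1=n$. For $j\ge 1$, the bundle $\bw^jE$ is a sum of $\binom{\ell}{j}$ ample line bundles of class $j\theta$. Thus it has no higher cohomology, and
\[
\dim A^j\le\binom{\ell}{j}\,j^{k+1}N .
\]
This shows that $\dim A\le C_kn$. By Lemma \ref{lem:ab zeros}, we may apply Proposition \ref{prop:criterion} with $F=\OO_Z$. For $a\ne 0$, we find that $H^0(A,a)=H^1(A,a)=0$, and
\[
H^i(A,a)\cong \big({\bw^{i-1}}H^1(Z,\OO_Z)\big)^G,\qquad 2\le i\le k .
\]
The involution $-1_Z$ acts on $H^1(Z,\OO_Z)$ as $-1$. Hence, this space is zero for even $i$, and it always has dimension at most $\binom{k+1}{i-1}\le 2^k$. This proves part \eqref{l1}.

Now take $k=2$. Then $z=\ell=3$, the group $G$ has order $6$, and $A$ is $2$-nonresonant. To estimate its Betti numbers, we use the holomorphic Lefschetz formula. Consider a finite-order automorphism of an ample line bundle on $Z$, acting on the space of sections. If it covers a non-trivial translation, its trace is zero, since there are no fixed points. If it is an involution covering a map $x\mapsto g-x$, each of the $64$ fixed points contributes $\pm1/8$, so its trace has absolute value at most $8$.

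The bundle $\bw^2E$ is induced from a $\{\pm1\}$-equivariant line bundle with $8N$ sections, while $\bw^3E$ is a line bundle with $27N$ sections. Therefore, $|\dim A^2-4N|\le 4$ and $\dim A^3\le (27N+24)/6$. In terms of $n$,
\begin{equation}
\label{eq:89}
8n-8\le\dim A^2\le 8n,\qquad \dim A^3\le 9n-1 .
\end{equation}

Suppose $b_2\ge 8n$ and $b_3\ge b_2+2n+6$. Put $p=b_2-\dim A^2\ge 0$. Identify $A^1$ with the space of polynomials of degree less than $n$ in one variable, and let $P^2$ and $P^3$ be the spaces of polynomials of degree less than $p$ and $p+n-1$, respectively. Multiplication of polynomials makes $P=P^2\oplus P^3$ into an $A$-module, on which $A^{\ge 2}$ acts trivially. This module is $2$-nonresonant, since the polynomial ring is a domain. The algebra $A\ltimes P$ has dimension $b_2$ in degree $2$. By \eqref{eq:89}, its dimension in degree $3$ is
\[
\dim A^3+p+n-1\le b_2+2n+6\le b_3 .
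\]
Adjoining elements in degrees $3$ and above, as in \S\ref{subsec:trivial}, yields a point of $U_B^{\le 2}$.

Conversely, consider any algebra in $U_B^{\le 2}$. Then $b_2\ge 2n-3$, by Proposition \ref{prop:lower} with $k=1$. Moreover, multiplication by a non-zero element of degree one has rank $b_2-(n-1)$ in degree $2$, and so $b_3\ge b_2-n+1$. \qed

\section{Spaces with finitely generated Alexander invariants}
\label{sect:spaces}

In this final section, we realize the symmetric squares of our algebras by finite complexes. We use Sullivan's theory of minimal models, for which we refer to \cite{Su, FHT}.

\subsection{Finiteness of the minimal model}
The next lemma is a consequence of the finiteness test from \cite{PS-mrl}. The modules which appear in its proof are the higher Koszul modules of \cite{AFRSS}.

\begin{lemma}
\label{lem:model}
Let $D$ be an $m$-nonresonant cga over $\Q$, put $V=D^1$, and suppose that $\bw^2V\to D^2$ is injective. Then the minimal model of $(D,0)$ has the form $\MM=\bw V\otimes\bw W$, where $dV=0$, $W=W^{\ge 2}$, and $\dim W^{\le m}<\infty$.
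\end{lemma}

\begin{proof}
The map $\bw V\to D$ is bijective in degrees $0$ and $1$, and injective in degree $2$. Thus, no further generators of degree one are needed, and only the last assertion requires proof.

Let $\bar V$ be a copy of $V$, placed in degree $0$. The Koszul complex $\bw V\otimes\Sym\bar V$, with $d\bar v=v$, is a semifree resolution of $\Q$ over $\bw V$. Since $\MM$ is also semifree over $\bw V$, we have quasi-isomorphisms
\[
(\bw W,\bar d)=\MM\otimes_{\bigwedge V}\Q\ \longleftarrow\ \MM\otimes\Sym\bar V\ \longrightarrow\ D\otimes\Sym \bar V .
\]
The graded dual of the complex on the right is a chain complex of finitely generated free modules over $S=\Sym V^*$, with terms $(D^i)^*\otimes S$. Its specialization at a point $a\in V\otimes\C$ is the transpose of $(D\otimes\C,a)$, hence is exact in degrees at most $m$ when $a\ne 0$.

For such a chain complex, the union of the supports of the homology modules in degrees at most $m$ equals the union of the homology jump loci in those degrees \cite[Theorem 2.5]{PS-mrl}. These modules are therefore supported at the origin, and so are finite-dimensional. We conclude that $H^i(\bw W,\bar d)$ is finite-dimensional, for $i\le m$.

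Finally, $(\bw W,\bar d)$ is a simply connected minimal algebra. The exact sequences
\[
H^i(\bw W)\to W^i\to H^{i+1}(\bw W^{<i})
\]
show, by induction on $i$, that $W^i$ is finite-dimensional for $i\le m$.
\end{proof}

\subsection{Realization}

\begin{prop}
\label{prop:realize}
Let $D$ be as in Lemma \ref{lem:model}, with $m\ge 3$ and $\dim D^1=n$. There is a connected, finite CW-complex $X$ such that $\pi_1(X)=\Z^n$, the algebra $H^*(X,\Q)$ is isomorphic to $D/D^{>m}$, and the group $H_i(X^{\ab},\Z)$ is finitely generated for $i\le m-2$.
\end{prop}

\begin{proof}
By minimality, $\MM'=\bw V\otimes\bw W^{\le m}$ is a differential subalgebra of $\MM$. It coincides with $\MM$ up to degree $m$, so its cohomology agrees with $D$ in that range. Choose a homogeneous basis $w_1,\dots,w_s$ of $W^{\le m}$ such that $dw_i$ lies in the subalgebra generated by $V$ and $w_1,\dots,w_{i-1}$.

Starting from the torus $Y_0=(S^1)^n$, we build a tower of spaces. Let $Y_i\to Y_{i-1}$ be the principal fibration with fiber $K(\Z,\deg w_i)$, classified by an integral cohomology class whose rationalization is a non-zero multiple of $[dw_i]$. Inductively, $Y_i$ has Sullivan model $\bw V\otimes\bw(w_1,\dots,w_i)$. Its fundamental group is $\Z^n$, and all its homotopy groups are finitely generated. By Serre's theorem, the homology groups of its universal cover are finitely generated. Since the group ring of $\Z^n$ is Noetherian, it follows from \cite[Theorems A and B]{Wa} that $Y_i$ is homotopy equivalent to a CW-complex with finite skeleta. In particular, each rational cohomology class of $Y_i$ has a non-zero integral multiple, and the induction may continue.

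Let $Y$ be a CW-complex with finite skeleta, homotopy equivalent to $Y_s$. Choose a set of $m$-cells of $Y$ whose span in the cellular chain group $C_m(Y,\Q)$ is complementary to the subspace of boundaries. Let $X$ be the union of these cells with the $(m-1)$-skeleton of $Y$. The inclusion $X\to Y$ induces isomorphisms on rational homology up to degree $m$, whence $H^*(X,\Q)\cong D/D^{>m}$.

This inclusion is also $(m-1)$-connected. Thus $\pi_1(X)=\Z^n$, and $X^{\ab}$ has the same integral homology as the universal cover of $Y$, in degrees at most $m-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spaces}}
Put $m=k+2$, and let $A$ be the $m$-nonresonant algebra provided by Theorem \ref{thm:main}\eqref{m1}. Let
\[
D=(A\otimes A)^{S_2},
\]
where the factors are interchanged with the usual sign rule. The elements of $D^1$ are the sums $\tilde a=a\otimes1+1\otimes a$, with $a\in A^1$.

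The complex $(D,\tilde a)$ is a direct summand of $(A,a)\otimes(A,a)$, and the same holds after extending scalars to $\C$. By the K\"unneth formula, $D$ is $m$-nonresonant. Furthermore, the component of $\tilde a\tilde b$ in $A^1\otimes A^1$ is $a\otimes b-b\otimes a$, so the map $\bw^2D^1\to D^2$ is injective.

Proposition \ref{prop:realize} now gives a finite complex $X$ with $\pi_1(X)=\Z^n$, which has the first two required properties. Its total Betti number is at most
\[
(\dim A)^2\le (k+4)^2\mu(n,k+2)^2\,n^2,
\]
and this completes the proof. \qed

\begin{remark}
The passage from $A$ to $D$ is what squares the Betti numbers. It serves only to make the minimal model finitely generated in degree one. The algebra $A$ itself cannot be realized by a space with abelian fundamental group when $n$ is large, since $\dim A^2<\binom n2$.
\end{remark}

\end{document}
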